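\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nb}{\bar{n}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Quantum Transport in the Strongly Interacting\\ Bose-Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} Bose-Hubbard model, master equation, two-terminal transport, ballistic and diffusive regimes, Hilbert-space fragmentation

\begin{abstract}
We study the particle current across a Bose-Hubbard chain which connects two Markovian reservoirs. Strongly interacting bosons are often expected to conduct like hard-core bosons, i.e., ballistically. We prove that, at any nonzero density, the stationary linear-response conductance instead tends to zero when the interaction constant $U$ and the chain length $L$ tend to infinity, in any order. If the limit of large $U$ is taken first, the conductance lies between two exponentially decaying functions of $L$. We also show that the Drude weight of the closed chain is $O(U^{-2})$ and that, in the presence of dephasing, the conductivity is exactly of the order $U^{-2}$. The proofs use no cutoff on the occupation numbers and no assumption about chaos.
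\end{abstract}

\section{Introduction}

Boundary-driven chains are usually sorted into groups according to the dependence of their conductance on the length $L$ \cite{Landi}. The conductance of a ballistic chain does not depend on $L$, that of a diffusive chain falls as $1/L$, and that of an insulator falls exponentially. For the Bose-Hubbard chain the present picture is summarized in the review by Kolovsky \cite{Kolovsky}. Non-interacting bosons are ballistic. Interaction brings about a crossover to diffusion, which was found in pseudoclassical simulations \cite{Bychek} and is modelled by adding a dephasing term to the equation for the single-particle density matrix. At very large $U$, simulations of a related model with a few particles show a residual current. It was attributed to hard-core states, which remain ballistic however strong the interaction is \cite{Muraev}. All of this rests on numerics or on phenomenological equations.

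In this work we analyze the region of large $U$ starting from the many-body master equation. We prove that no residual conductance survives in a long chain, even if the density is far below one particle per site. The reason is that Markovian reservoirs populate all occupation numbers, and two neighboring sites with very different occupations block the current.

The blocking mechanism itself is known. De Roeck and Huveneers \cite{DRH14} showed that, under first-order resonant hopping, a site whose occupation differs by at least three from those of both neighbors is frozen. Our Lemma~\ref{lem:wall} is a variant of their observation. The idea of dividing a chain at a state-dependent point comes from the theory of asymptotic localization \cite{DRH15,Bols}. In particular, Bols and De Roeck \cite{Bols} proved that transport in the closed Bose-Hubbard chain is smaller than any inverse power of the density, in the limit of large density and for polynomially long times. Chains with exact constraints and a bath at one end were shown to thermalize exponentially slowly in Refs.~\cite{Han,Wang}, although a second bath can remove this effect \cite{Wang}. Strongly suppressed steady currents are also known for the XXZ chain at maximal bias \cite{Prosen} and for a dipole-conserving chain \cite{Dutta}. None of these works bounds the stationary conductance of the Bose-Hubbard chain. The difficulty is that at finite $U$ every barrier eventually decays, while the stationary current refers to infinite time. Our main result is a bound on this current which holds at finite $U$, at every density, and uniformly in $L$.

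Let us also say what is not done here. We consider only linear response and only the two-reservoir setup, not the fixed-particle-number model of Ref.~\cite{Muraev}. We do not prove that the conductance vanishes as $L\to\infty$ at a fixed $U$ without dephasing, so Fick's law for that case remains open.

\section{Boundary driven Bose-Hubbard model}\label{sec2}

\subsection{Master equation and conductance}

The Hamiltonian of the chain is
\begin{equation}
H=UH_0+T\;,\quad H_0=\frac12\sum_{x=1}^L n_x(n_x-1)\;,\quad
T=\sum_{x=1}^{L-1}T_x\;,\quad T_x=-\frac J2\left(a^\dagger_{x+1}a_x+h.c.\right)\;,
\end{equation}
where $J>0$ and $U$ may have either sign. The density matrix obeys the master equation
\begin{equation}\label{master}
\frac{d{\cal R}}{dt}=-i[H,{\cal R}]+{\cal L}_1({\cal R})+{\cal L}_L({\cal R})-\frac\eta2\sum_x[n_x,[n_x,{\cal R}]]\;,
\end{equation}
\[
{\cal L}_b({\cal R})=\gamma(\nb_b+1)\Big(a_b{\cal R}a_b^\dagger-\tfrac12\{a_b^\dagger a_b,{\cal R}\}\Big)
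+\gamma\nb_b\Big(a_b^\dagger{\cal R}a_b-\tfrac12\{a_ba_b^\dagger,{\cal R}\}\Big)\;,\quad b=1,L\;.
\]
Here $\gamma>0$ is the particle exchange rate and $\nb_1,\nb_L$ are the reservoir densities. The dephasing rate $\eta$ is zero except in Theorem~\ref{th3}. For $\nb_1=\nb_L=\nb>0$ and any $U$, Eq.~(\ref{master}) has the stationary solution
\begin{equation}
\rho=(1-z)^Lz^N\;,\quad z=\frac{\nb}{\nb+1}\;,\quad N=\sum_xn_x\;.
\end{equation}
In this state the $n_x$ are independent geometric random variables with the variance $\chi=\nb(\nb+1)$. We write
\[
\langle X\rangle=\Tr(\rho X)\;,\quad (X,Y)=\langle X^\dagger Y\rangle\;,\quad
\|X\|_p=\langle|X|^p\rangle^{1/p}\;,\quad \|X\|=\|X\|_2\;.
\]
On operators commuting with $N$ the average is a trace, so these norms obey the H\"older inequality. The symbols $N_{\le y}$ and $N_{>y}$ denote the numbers of bosons on the sites $x\le y$ and $x>y$.

At $t=0$ we switch on a small bias, $\nb_{1}=\nb+\delta/2$ and $\nb_{L}=\nb-\delta/2$. Substituting ${\cal R}=\rho(1+\delta h)$, using $a_x\rho=z\rho a_x$, and keeping the terms linear in $\delta$, we obtain
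\begin{equation}\label{linear}
\dot h={\cal G}h+\frac{\gamma}{2\chi}(n_1-n_L)\;,\quad {\cal G}=A+\D_1+\D_L+\D_\phi\;,\quad AX=-i[H,X]\;,
\end{equation}
where the $\D$'s are the three dissipators of Eq.~(\ref{master}) in the Heisenberg picture at $\delta=0$. The current $j(t)$ is the mean of the inflow $\gamma(\nb_1-\Tr[n_1{\cal R}])$ and the outflow $\gamma(\Tr[n_L{\cal R}]-\nb_L)$. Averaging its linear part over times of the order $1/\lambda$ we define the conductance
\begin{equation}\label{sigma}
\sigma(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\,\frac{j(t)}{\delta}\,dt
=\frac\gamma2-\frac{\gamma}{2\chi}(n_1-n_L,w)\;,\quad
w=\frac\gamma2(\lambda-{\cal G})^{-1}(n_1-n_L)\;.
\end{equation}
The stationary regime is described by $\sigma^+=\limsup_{\lambda\to0}\sigma(\lambda)$ and $\sigma^-=\liminf_{\lambda\to0}\sigma(\lambda)$. Whenever the current converges, both are equal to the usual stationary conductance. For $U=0$ the latter is \cite{Znidaric,Kolovsky}
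\begin{equation}\label{free}
\sigma=\frac12\,\frac{J^2\gamma}{J^2+\gamma^2+\eta\gamma(L-1)}\;.
\end{equation}

\subsection{Main results}

Throughout the paper $q=1-z^7$. The positive constants $C$ and $c$ depend only on $\nb$, while $C_y$ may also depend on $y$ and $\gamma/J$. None of them depends on $L$, $U$ or $\lambda$, and their values may change from line to line.

\begin{theorem}\label{th1}
Let $\eta=0$. For every integer $y\ge2$, all $L\ge2y$ and all $|U|\ge J$,
\begin{equation}\label{upper}
\sigma^+\le C\gamma\,y^4q^y+C_y\frac{J^2}{|U|}\;.
\end{equation}
For all $L\ge2$ and all $U$,
\begin{equation}\label{lower}
\sigma^-\ge(1-z)^{L+2}\,\frac{J^2\gamma}{4J^2+8(1+2\nb L)\gamma^2}\;.
\end{equation}
\end{theorem}

Taking first $y$ large and then $|U|$ large, we see from Eq.~(\ref{upper}) that $\sigma^+\to0$ when $|U|$ and $L$ grow in any manner. In particular,
\begin{equation}\label{limits}
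\lim_{|U|\to\infty}\limsup_{L\to\infty}\sigma^+=0\;,\qquad
\limsup_{|U|\to\infty}\sigma^+\le C\gamma L^4q^{L/2}\;,
\end{equation}
where the second relation corresponds to $y=\lfloor L/2\rfloor$. Our proof gives no useful estimate of $C_y$. The other two theorems concern situations where the dependence on $U$ is explicit.

\begin{theorem}\label{th2}
Let $\eta=0$ and $|U|\ge J$. For every $\lambda>0$ and every integer $1\le\ell\le L/3$,
\begin{equation}\label{finite}
\sigma(\lambda)\le C\left[\lambda\ell+\frac{J^4}{U^2\lambda\ell}+\gamma e^{-c\ell}\right]\;.
\end{equation}
Consequently, $\limsup_{\lambda\to0}\limsup_{L\to\infty}\sigma(\lambda)\le CJ^2/|U|$. In the closed chain the operator $P=\sum_xxn_x$ satisfies, for all $L$ and $t$,
\begin{equation}\label{msd}
\frac1L\left\|e^{iHt}Pe^{-iHt}-P\right\|^2\le C\left(1+\frac{J^4t^2}{U^2}\right)\;.
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
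Let $\eta>0$ and $|U|\ge J$. Then
\begin{equation}\label{deph}
c\,\frac{J^2\eta}{U^2+\eta^2}\le\liminf_{L\to\infty}L\sigma^-\le\limsup_{L\to\infty}L\sigma^+\le C\,\frac{J^2}{U^2}\left(\eta+\frac{J^2}{\eta}\right)\;.
\end{equation}
\end{theorem}

\subsection{Variational bound for the conductance}\label{sec2_3}

All upper bounds will follow from a version of the Dirichlet principle for non-reversible dynamics. Such principles are well known for classical Markov processes \cite{Gaudilliere,Bernardin}, and we derive the version we need.

Hermitian operators which commute with $N$ and have $\|X\|<\infty$ form a real Hilbert space. Each of them consists of finite blocks $X_N$, one for each particle number. In this space $A$ is antisymmetric and the $\D$'s are symmetric. Let $\E_b(X,Y)=-(X,\D_bY)$ and $\E_b(X)=\E_b(X,X)$. A direct calculation gives
\begin{equation}\label{forms}
\E_b(X)=\gamma(\nb+1)\|[a_b,X]\|^2\quad(b=1,L)\;,\qquad
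\E_\phi(X)=\frac\eta2\sum_x\|[n_x,X]\|^2\;.
\end{equation}
We denote the sum of the three forms by $\E$. Estimating the two terms of the commutator separately we have
\begin{equation}\label{crude}
\E_b(X)\le2\gamma\big\langle[(\nb+1)n_b+\nb(n_b+1)]X^2\big\rangle\le C\gamma\|X\|_4^2\;,\quad b=1,L\;.
\end{equation}

The unbounded operators require a comment. We define ${\cal G}$ as the closure of the generator on operators with finitely many nonzero blocks. It couples only neighboring blocks, with a norm at most $C\gamma(N+1)$. If $v$ is orthogonal to the range of $\lambda-{\cal G}$, then testing with $v^{(m)}=\sum_{N\le m}v_N$ gives $\lambda\|v^{(m)}\|^2\le C\gamma(m+1)\|v_m\|\|v_{m+1}\|$. Dividing by $m+1$ and summing over $m$ shows that $v=0$. Thus ${\cal G}$ generates a contraction semigroup and $w$ is well defined. Since $(X,(\lambda-{\cal G})X)=\lambda\|X\|^2+\E(X)$ for finitely many blocks, convergence in the graph norm implies convergence in this form. Therefore the identities below extend by continuity to $w$, and to all trial operators $X$ whose blocks grow at most polynomially in $N$.

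Because $\E_b(N,X)=\gamma(n_b-\nb,X)$ for $b=1,L$, the equation for $w$ can be written as
\begin{equation}\label{weak}
-(AX,w)=\lambda(X,w)+\E_1(X,w-N/2)+\E_L(X,w+N/2)+\E_\phi(X,w)\;.
\end{equation}
Let us introduce the functional
\begin{equation}
Q(X)=\lambda\|X\|^2+\E_1(X-N/2)+\E_L(X+N/2)+\E_\phi(X)\;.
\end{equation}
The right-hand side of Eq.~(\ref{weak}) vanishes for $X=w$. Together with $\E_b(N)=\gamma\chi$ and Eq.~(\ref{sigma}), this gives $\chi\sigma=Q(w)$, where $\sigma=\sigma(\lambda)$. Expanding $Q(X)$ around $w$ and using Eq.~(\ref{weak}) once more, we arrive at
\begin{equation}\label{var}
\chi\sigma=Q(w)=Q(X)+2(AX,w)-\lambda\|X-w\|^2-\E(X-w)\;.
\end{equation}
The choice $X=0$ shows that $0\le\sigma\le\gamma/2$. We also record the Cauchy-Schwarz estimate of Eq.~(\ref{weak}),
\begin{equation}\label{cs}
|(AX,w)|^2\le\chi\sigma\left[\lambda\|X\|^2+\E(X)\right]\;.
\end{equation}

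According to Eq.~(\ref{var}), we should look for a nearly conserved operator $X+N/2$ which the left reservoir changes in the same way as $N$ and the right reservoir does not change at all. The number of bosons to the left of a barrier is a natural candidate.

\section{Resonant hopping}\label{sec3}

\subsection{Walls and cuts}

Moving a boson from a site with $m$ particles to a site with $m'$ particles changes $H_0$ by $m'-m+1$. Thus the hop is resonant only if it exchanges two neighboring occupation numbers which differ by one. We call such a hop a \emph{swap} and denote the corresponding part of $T$ by $T_{\rm res}$. Fock states connected by sequences of swaps form a \emph{class}.

Let the bond $x$ join the sites $x$ and $x+1$. It is called a \emph{wall} of the Fock state ${\bf n}$ if $|n_x-n_{x+1}|\ge4$. It is called a \emph{cut} if no sequence of swaps starting from ${\bf n}$ acts on it. All states of a class have the same cuts. By convention, $x=0$ and $x=L$ are both walls and cuts.

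\begin{lemma}\label{lem:wall}
Every wall is a cut. If $l<r$ are walls, the cuts between them are determined by $n_{l+1},\dots,n_r$.
\end{lemma}

\begin{proof}
Think of the occupation numbers as tokens which are permuted by the swaps, and let the tokens on the sites $x$ and $x+1$ have the values $m$ and $m'$ with $|m-m'|\ge4$. Until the first swap on the bond $x$, the site $x$ holds either its original token or a token which has passed it. Its occupation therefore differs from $m$ by at most one. Likewise, the occupation of the site $x+1$ differs from $m'$ by at most one. The two occupations differ by at least two, so the first swap never occurs. The second statement follows because the segment between two walls evolves independently of the rest of the chain.
\end{proof}

In the state $\rho$ any seven values of $n_x$ have a total probability of at most $1-z^7$. Hence, given the occupation of one of its two sites, a bond is a wall with a probability of at least $z^7$. Proceeding from left to right we obtain
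\begin{equation}\label{nowall}
{\rm Prob}(k\mbox{ given consecutive bonds contain no wall})\le q^k\;,
\end{equation}
and this remains true if the occupation of the leftmost site is fixed.

\subsection{Approximately conserved quantities}

For $1\le y\le L$ let $F_y$ be the number of bosons to the left of the first cut $x\ge y$. This diagonal operator is constant on every class. We write
\begin{equation}
F_y=N_{\le y}+G_y\;,\quad 0\le G_y\le\widehat G_y\;,
\end{equation}
where $\widehat G_y$ is the number of bosons between the bond $y$ and the first wall $x\ge y+1$, and $\widehat G_L=0$. Notice that $\widehat G_y$ does not involve the sites $1,\dots,y$. By Eq.~(\ref{nowall}) and the H\"older inequality, each moment of $\widehat G_y$ is bounded uniformly in $y$ and $L$.

To take care of the non-resonant hops we use the first-order Schrieffer-Wolff transformation. Let $S=\sum_xS_x$ be obtained from $T-T_{\rm res}$ by dividing each matrix element by the corresponding change of $H_0$, so that $[H_0,S]=T-T_{\rm res}$. The operator $S_x$ is real and antisymmetric and acts on the sites $x$ and $x+1$. Since the denominators are nonzero integers and the elements of $T_x$ have one sign, both $T_x$ and $S_x$ have a norm of at most $Jm/2$ on the subspace $n_x+n_{x+1}=m$.

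If a real diagonal operator $\Phi$ is constant on classes, then $[T_{\rm res},\Phi]=0$ and $[H_0,[S,\Phi]]=[T,\Phi]$. Therefore the dressed operator is conserved up to terms of the order $1/U$,
\begin{equation}\label{dress}
\widetilde\Phi=\Phi-\frac1U[S,\Phi]\;,\qquad A\widetilde\Phi=\frac iU[T,[S,\Phi]]\;.
\end{equation}

\section{Stationary conductance}\label{sec4}

In this section $\eta=0$ and we prove Theorem~\ref{th1}. Smallness of $AX$ alone does not control the term $(AX,w)$ in Eq.~(\ref{var}), because $\|w\|$ has no known bound which is uniform in $\lambda$, $L$ and $U$. We proceed in two steps. First, we correct $F_y$ so that its average over the first $y$ sites vanishes, whatever the state of the remaining sites is. Then we show that $w$ has a uniformly bounded overlap with the resulting remainder.

\subsection{Trial operator}\label{sec4_1}

Fix $2\le y\le L/2$ and put $K=\min(L,2y+6)$. Let $\mathbb E_y$ denote the average over $n_1,\dots,n_y$ with the other occupation numbers fixed. For a parameter $M_0\le\infty$ we define
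\begin{equation}\label{Phi}
\Psi=(F_y-\nb y)\,\ind\{F_K\le M_0\}\;,\quad
\theta=\ind\{y\mbox{ is a cut},\ N_{\le y}\le M_0\}\;,\quad
\Phi=\Psi-\theta\,\frac{\mathbb E_y\Psi}{\mathbb E_y\theta}\;.
\end{equation}
The denominator is at least $z^7-{\rm Prob}(N_{\le y}>M_0)$, which exceeds $z^7/2$ for large $M_0$. The operator $\Phi$ has the following properties.

(i) It is constant on classes. Indeed, this is true for $\Psi$ and $\theta$. Their averages $\mathbb E_y\Psi$ and $\mathbb E_y\theta$ are then invariant under swaps on all bonds except the bond $y$, and such a swap is possible only when $\theta=0$.

(ii) $\mathbb E_y\Phi=0$.

(iii) For finite $M_0$ it is bounded and vanishes unless $N_{\le K}\le2M_0$.

(iv) If a bond $r\ge K$ is a wall, then $\Phi$ is determined by $n_1,\dots,n_r$. This follows from Lemma~\ref{lem:wall}, since $K>y$.

Next we estimate the action of the reservoirs, starting with the case $M_0=\infty$. In this case
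\[
\Phi=N_{\le y}-\nb y+\Gamma\;,\quad
\Gamma=G_y-\theta\,\frac{\mathbb E_yG_y}{\mathbb E_y\theta}\;,\quad |\Gamma|\le z^{-7}\widehat G_y\;,
\]
so that $\E_1(\Phi-N)=\E_1(\Gamma)$ and $\E_L(\Phi)=\E_L(\Gamma)$. For a diagonal operator Eq.~(\ref{forms}) reads $\E_b(\Gamma)=\gamma(\nb+1)\langle n_b(\nabla_b\Gamma)^2\rangle$, where $\nabla_b$ is the change upon removing one boson from the site $b$.

By Lemma~\ref{lem:wall}, $\nabla_1\Gamma=0$ if one of the bonds $2,\dots,y-1$ is a wall. The opposite event has a probability of at most $q^{y-2}$ and is independent of $n_1$ and $\widehat G_y$. Hence $\E_1(\Gamma)\le C\gamma q^y$.

Similarly, $\nabla_L\Gamma=0$ if one of the bonds $y+1,\dots,L-2$ is a wall. Put $m=L-y\ge y$. Given $n_{y+1}$ and $n_L$, the opposite event has a probability of at most $q^{m-2}$. On this event the occupations increase by at most three per site up to the site $L-1$, so
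\[
|\nabla_L\Gamma|\le CN_{>y}\le C(mn_{y+1}+2m^2+n_L)\;.
\]
Hence $\E_L(\Gamma)\le C\gamma m^4q^m\le C\gamma y^4q^y$.

Finally, the moments of $F_K$ are bounded uniformly in $L$. Thus $\Phi$ converges in the norm $\|\cdot\|_4$ as $M_0\to\infty$, uniformly in $L$. By Eq.~(\ref{crude}) we can fix a finite $M_0$, depending only on $y$ and $\nb$, such that
\begin{equation}\label{bath}
\E_1(\Phi-N)+\E_L(\Phi)\le C\gamma y^4q^y\;.
\end{equation}

\subsection{Response near the reservoir}\label{sec4_2}

Let $\omega(X)=\langle Xw\rangle$, where $X$ commutes with $N$ but need not be Hermitian. The reservoir controls the dependence of $w$ on the first site, and commutators with $H$ carry this control into the chain. This is the familiar strategy for oscillator chains \cite{Eckmann}. Used directly, it loses a factor $U/J$ per site, which we cannot afford. We shall recover these factors by treating resonant and non-resonant operators differently.

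We need a few definitions. We call $X$ a \emph{window operator} if it commutes with $N$, acts on the sites $1,\dots,r$ for some $K\le r\le L$, and its elements $\langle{\bf n}|X|{\bf n}'\rangle$ vanish unless $n_x,n_x'\le M$ for all $x\le K$, with some finite $M$. Its size is measured by
\begin{equation}
|X|_s=\|(r+N_{\le r})^sX\|\;.
\end{equation}
To a matrix element we assign the \emph{frequency} $H_0({\bf n})-H_0({\bf n}')$ and the \emph{hop number} $\sum_x|N_{\le x}({\bf n})-N_{\le x}({\bf n}')|$. The hop number of an operator is the maximum over its nonzero elements. An operator is \emph{resonant} if all these elements have zero frequency, and \emph{non-resonant} if none has.

For $j,k\le K$ let
\begin{equation}
\tau_jX=|0\rangle\langle0|_j\otimes\Tr_j(z^{n_j}X)\;,\quad \tau_{\le k}=\tau_1\cdots\tau_k\;,
\end{equation}
where $\Tr_j$ is the trace over the site $j$ and $\tau_{\le0}$ is the identity map. For a diagonal operator, $\tau_{\le k}X=0$ is the same as $\mathbb E_kX=0$. We say that $X$ has \emph{level} $k$ if $\tau_{\le k-1}X=X$ and $\tau_{\le k}X=0$. Explicitly,
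\begin{equation}\label{level}
X=V_{<k}\otimes\sum_{m,m'}|m\rangle\langle m'|_k\otimes X_{mm'}\;,\quad \sum_mz^mX_{mm}=0\;,
\end{equation}
where $V_{<k}$ projects on the vacuum of the sites $1,\dots,k-1$. If $\tau_{\le k}X=0$, then $X=\sum_{j\le k}(\tau_{\le j-1}-\tau_{\le j})X$ is a sum of operators of levels $1,\dots,k$, and none of them has a larger hop number than $X$. Moreover, for $k<K$,
\begin{equation}\label{spread}
\tau_{\le k}X=0\quad\Longrightarrow\quad\tau_{\le k+1}[T,X]=\tau_{\le k+1}[S,X]=0\;.
\end{equation}
Indeed, the bond terms with $x\le k$ drop out by cyclicity of the partial trace, and those with $x>k$ commute with $\tau_{\le k}$.

\begin{lemma}\label{lem:response}
Let $\lambda\le\gamma$ and $|U|\ge J$. Let $X$ be a window operator with hop number at most $2$ and $\tau_{\le y+2}X=0$. Then $|\omega(X)|\le C'|X|_s$, where $C'$ and $s$ depend only on $y$, $M$, $\nb$ and $\gamma/J$.
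\end{lemma}

\begin{proof}
Below $C'$ denotes constants which are independent of $L$, $r$, $U$ and $\lambda$. We first list the operations to be used. Since
\[
|X|_s^2=\sum_{{\bf n},{\bf n}'}\rho({\bf n})\,(r+N_{\le r}({\bf n}))^{2s}\,|\langle{\bf n}|X|{\bf n}'\rangle|^2\;,
\]
deleting matrix elements or dividing them by nonzero integers does not increase the norm. The maps $\tau_j$, and the other maps which rearrange the bounded occupations in the window, increase it by at most a factor $C'$. A commutator with $T$ or $S$ increases $r$, $M$ and the hop number by at most one. Using the bound on $T_x$ and $S_x$ and averaging over $n_{r+1}$, we have
\begin{equation}\label{ops}
|[T,X]|_s+|[S,X]|_s\le C'J|X|_{s+1}\;,\qquad |[H_0,X]|_s\le|X|_{s+2}\;.
\end{equation}
We use two facts about $w$. They follow from Eqs.~(\ref{crude}) and (\ref{cs}) and from $\E_1(w-N/2)\le\chi\sigma\le\gamma\chi/2$:
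\begin{equation}\label{inputs}
|\omega([H,X])|\le C\gamma|X|_1\;,\qquad \|[w,a_1^\dagger]\|\le C\;.
\end{equation}

\emph{Step towards the reservoir.} Let $X$ have level $k$ and hop number at most $d$. The terms of Eq.~(\ref{level}) with $m<m'$ are handled by taking the adjoint, so we may assume that only $m\ge m'$ occur. For $1\le m\le M$ define
\[
B_m=\frac1{\sqrt m}\Big(\sum_{m'<m}|m-1\rangle\langle m'|_k\otimes X_{mm'}+|m-1\rangle\langle m|_k\otimes\sum_{i\ge m}z^{i-m}X_{ii}\Big)\;.
\]
Using the trace condition in Eq.~(\ref{level}) we find
\begin{gather}
V_{<k}\otimes\sum_m\left(a_k^\dagger B_m-zB_ma_k^\dagger\right)=X+X^\flat\;,\label{flat}\\
X^\flat=-zV_{<k}\otimes\sum_{m>m'\ge1}\sqrt{m'/m}\;|m-1\rangle\langle m'-1|_k\otimes X_{mm'}\;.\nonumber
\end{gather}
The operator $X^\flat$ again has level $k$ and hop number at most $d$. The map $X\mapsto X^\flat$ lowers the occupation of the site $k$, so it gives zero after $M$ iterations. It shifts the frequency of a term by $m'-m\neq0$, so $X^\flat$ is non-resonant if $X$ is resonant.

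For $k=1$ the relation $\rho a_1^\dagger=za_1^\dagger\rho$ gives $\omega(X+X^\flat)=z\sum_m\langle B_m[w,a_1^\dagger]\rangle$. Iterating and using Eq.~(\ref{inputs}) we conclude that
\begin{equation}\label{base}
|\omega(X)|\le C'|X|_0\quad\mbox{for operators of level }1\;.
\end{equation}
For $k\ge2$ we introduce
\[
Y=-\frac2J\sum_m\frac{z^{1-m}}{\sqrt m}\;V_{<k-1}\otimes|m\rangle\langle m-1|_{k-1}\otimes B_m\;.
\]
This is a window operator of level $k-1$ with hop number at most $d+1$. As in Eq.~(\ref{spread}), only the bond $k-1$ contributes to $\tau_{\le k-1}[T,Y]$, and its contribution is the left-hand side of Eq.~(\ref{flat}). Thus $\tau_{\le k-1}[T,Y]=X+X^\flat$ and
\begin{equation}\label{down}
\omega(X)=-\omega(X^\flat)+\omega([H,Y])-U\omega([H_0,Y])-\omega\big((1-\tau_{\le k-1})[T,Y]\big)\;.
\end{equation}
The last operator is a sum of terms with level at most $k-1$ and hop number at most $d+2$. If $X$ is resonant, then $B_m$ has the frequency $-(m-1)$, which cancels that of $|m\rangle\langle m-1|$. In this case $[H_0,Y]=0$ and the large term in Eq.~(\ref{down}) is absent.

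\emph{Step away from the reservoir.} Let $X$ be non-resonant, with level $k$ and hop number at most $d$, where $d\ge1$. Assume that $k<K$ or $k=L$. Let $W$ be obtained by dividing each element of $X$ by its frequency. The frequency of an element which is diagonal on the site $k$ does not depend on $n_k$. Hence $W$ also has level $k$. For the same reason, the resonant and non-resonant parts of any operator of level $k$ have level $k$. Since $X=[H_0,W]$,
\begin{equation}\label{up}
\omega(X)=\frac1U\Big(\omega([H,W])-\omega([T,W])\Big)\;.
\end{equation}
By Eq.~(\ref{spread}), $[T,W]$ is a sum of terms of level at most $k+1$. (For $k=L$ the last level is absent.) Those of level at most $k$ have hop number at most $d+1$. The term of level $k+1$ is $\tau_{\le k}[T_k,W]$. It contains only the elements with $N_{\le k}({\bf n})=N_{\le k}({\bf n}')$, i.e., those in which $T_k$ has cancelled a hop of $W$ across the bond $k$. Its hop number is therefore at most $d-1$.

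\emph{Induction.} Assign to an operator of level $k$ and hop number $d$ the weight $2k+d$. We have found that the operators $X^\flat$ and $(1-\tau_{\le k-1})[T,Y]$ in Eq.~(\ref{down}) do not have a larger weight than $X$, while Eq.~(\ref{up}) increases the weight by at most one. Put $p_0=2y+6$. For $p\le2p_0$ let ${\sf H}(p,\alpha)$ be the following statement: for every $M$ there are $C'$ and $s$ such that
\[
|\omega(X)|\le C'(|U|/J)^\alpha|X|_s
\]
for all window operators of a definite level and of weight at most $p$. All these levels are at most $\min(L,p_0)=K$.

Iterating Eq.~(\ref{down}) in $X^\flat$ and starting from Eq.~(\ref{base}), we lose one factor $|U|/J$ per level, whatever the hop number is. This proves ${\sf H}(2p_0,p_0)$.

Next, let $p<2p_0$ and $\alpha\ge1$. We claim that ${\sf H}(p+1,\alpha)$ implies ${\sf H}(p,\alpha-1)$. A non-resonant operator of weight at most $p$ has level $k<p_0$, so Eq.~(\ref{up}) applies, and the claim follows from Eqs.~(\ref{ops}) and (\ref{inputs}). For resonant operators we use induction on the level, starting from Eq.~(\ref{base}). In Eq.~(\ref{down}) the first term is non-resonant, the second is bounded by Eq.~(\ref{inputs}), the third vanishes, and the fourth has a lower level. This proves the claim.

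Applying the claim $p_0$ times we obtain ${\sf H}(p_0,0)$. The operator in the lemma is a sum of terms of weight at most $2(y+2)+2=p_0$, which completes the proof.
\end{proof}

\subsection{Upper bound}

We write $\Phi=\sum_{r=K}^L\Phi_r$, where $\Phi_r$ is $\Phi$ multiplied by the indicator that $r$ is the first wall with $r\ge K$. By properties (iii) and (iv), $\Phi_r$ is a bounded window operator acting on the first $\min(r+1,L)$ sites. By Eq.~(\ref{nowall}), it is nonzero with a probability of at most $q^{r-K}$. The indicator does not involve the sites $1,\dots,y$, so property (ii) gives $\tau_{\le y}\Phi_r=0$.

Using Eq.~(\ref{spread}) twice, we see that $[T,[S,\Phi_r]]$ satisfies the conditions of Lemma~\ref{lem:response}. Together with Eq.~(\ref{ops}) and the H\"older inequality this yields
\[
\big|\omega([T,[S,\Phi]])\big|\le C_yJ^2\sum_{r\ge K}r^{s+2}q^{(r-K)/4}\le C_yJ^2\;.
\]
The same decomposition gives $\|[S,\Phi]\|_4\le C_yJ$.

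Now we substitute $X=\widetilde\Phi-N/2$ into Eq.~(\ref{var}) and drop the two negative terms. By Eqs.~(\ref{crude}), (\ref{dress}) and (\ref{bath}),
\[
\chi\sigma(\lambda)\le\lambda\|X\|^2+C\gamma y^4q^y+C_y\gamma\frac{J^2}{U^2}+C_y\frac{J^2}{|U|}\;.
\]
The operator $X$ does not depend on $\lambda$, so the first term disappears as $\lambda\to0$. This proves Eq.~(\ref{upper}).

\subsection{Lower bound}\label{sec4_4}

The lower bound comes from the one-particle sector, where the interaction plays no role. We use the elementary identity (cf.\ Ref.~\cite{Muraev})
\begin{equation}\label{current}
-i[T,I]=-J(n_1-n_L)\;,\qquad I=i\sum_{x=1}^{L-1}\left(a_{x+1}^\dagger a_x-a_x^\dagger a_{x+1}\right)\;.
\end{equation}
Let $X$ coincide with $I$ in the sector $N=1$ and vanish in the other sectors. Let $\rho_1=z(1-z)^L$ be the probability of a one-particle Fock state. Denote by $w_0$, $w_1$ and $w_L$ the diagonal elements of $w$ in the vacuum and in the states with a single boson on the first and on the last site. Then
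\[
(AX,w)=-J\rho_1(w_1-w_L)\;,\quad \|X\|^2\le2L\rho_1\;,\quad \E(X)\le4\gamma\rho_1(1+2\nb L)\;,
\]
where the last estimate is Eq.~(\ref{crude}). Hence Eq.~(\ref{cs}) gives
\[
(w_1-w_L)^2\le\frac{\chi\sigma}{\rho_1}\,\frac{2\lambda L+4\gamma(1+2\nb L)}{J^2}\;.
\]
On the other hand, keeping a single matrix element of each boundary commutator in $Q(w)=\chi\sigma$ we have
\[
\left(w_1-w_0-\tfrac12\right)^2+\left(w_L-w_0+\tfrac12\right)^2\le\frac{\chi\sigma}{\gamma\rho_1}\;.
\]
Since $1=(w_1-w_L)-(w_1-w_0-\frac12)+(w_L-w_0+\frac12)$, it follows that
\[
1\le\frac{\chi\sigma}{\rho_1}\left[\frac{4\lambda L+8\gamma(1+2\nb L)}{J^2}+\frac4\gamma\right]\;.
\]
Letting $\lambda\to0$ and noting that $\rho_1/\chi=(1-z)^{L+2}$, we obtain Eq.~(\ref{lower}).

\subsection{Intermediate conclusion}

By Eqs.~(\ref{lower}) and (\ref{limits}), in the limit $|U|\to\infty$ the conductance lies between two exponentials in $L$. The hard-core states do exist, but their total probability is only $(1-z^2)^L$. A wall requires four bosons on one site, so it can hardly be seen in simulations with a few particles. At low density the upper bound becomes effective only for long chains, and we made no attempt to optimize the number $q$.

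It also follows that Eq.~(\ref{free}) with an effective rate $\eta(U)$, which was proposed in Ref.~\cite{Kolovsky} for weak interaction, cannot be extended to strong interaction. Indeed, Eq.~(\ref{lower}) at any one length would force $\eta(U)$ to be bounded. Then Eq.~(\ref{free}) would give a conductance of at least ${\rm const}/L$ uniformly in $U$, in contradiction with Eq.~(\ref{limits}).

\section{Ballistic and diffusive currents}\label{sec5}

In this section the term $(AX,w)$ is controlled either by the finite observation time or by dephasing. Thus we can work directly with the dressed operators $\widetilde F_y=N_{\le y}+Z_y$, where $Z_y=G_y-U^{-1}[S,F_y]$ and $1\le y<L$.

\subsection{Finite observation times}\label{sec5_1}

If $y$ is a wall, then $G_y=0$. Otherwise let $l<y<r$ be the nearest walls. Splitting $G_y$ according to the values of $l$ and $r$, we obtain diagonal operators $G_y^{lr}$ which act on the sites from $l$ to $r+1$. Each of them is at most the number of bosons between the two walls, and it vanishes if there is another wall in between. By Eq.~(\ref{nowall}),
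\[
\|G_y^{lr}\|_8\le C(r-l)q^{(r-l)/16}\;.
\]
A commutator with $S$ or $T$ extends the support by one site on each side and involves at most $C(r-l)$ bond terms. Also, $[S,N_{\le y}]=[S_y,n_y]$. By the H\"older inequality, each of the three families $G_y$, $J^{-1}[S,F_y]$ and $iJ^{-2}[T,[S,F_y]]$ therefore has the form
\[
O_y=\sum_{\Lambda\ni y}O_{y,\Lambda}\;,\quad \|O_{y,\Lambda}\|_4\le Ce^{-c|\Lambda|}\;,
\]
where $O_{y,\Lambda}$ acts on the interval $\Lambda$. Operators on disjoint intervals are uncorrelated in the state $\rho$, so the covariance of $O_y$ and $O_{y'}$ decays exponentially in $|y-y'|$. Only the intervals containing the site $b$ contribute to $\E_b$. Hence, for any set ${\cal Y}$ of bonds,
\begin{equation}\label{local}
\Big\|\sum_{y\in{\cal Y}}(O_y-\langle O_y\rangle)\Big\|^2\le C|{\cal Y}|\;,\quad
\E_1(O_y)\le C\gamma e^{-cy}\;,\quad \E_L(O_y)\le C\gamma e^{-c(L-y)}\;.
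\end{equation}
The second and the third family have zero mean, because they are commutators.

For $1\le\ell\le L/3$ we average over the position of the barrier,
\[
Y=\frac1\ell\sum_{y=\ell+1}^{2\ell}\big(\widetilde F_y-\langle\widetilde F_y\rangle\big)\;.
\]
The average of the operators $N_{\le y}$ has a variance of at most $2\ell\chi$. Thus Eqs.~(\ref{dress}) and (\ref{local}) give
\begin{equation}\label{Y}
\|Y\|^2\le C\ell\;,\quad \|AY\|^2\le\frac{CJ^4}{U^2\ell}\;,\quad \E_1(Y-N)+\E_L(Y)\le C\gamma e^{-c\ell}\;.
\end{equation}
Let $Y'$ be the mirror image of $Y$ and put $X=(Y-Y')/2$. By convexity and the mirror symmetry of the chain, $\|AX\|\le\|AY\|$ and
\begin{equation}\label{QX}
Q(X)\le\lambda\|Y\|^2+\E_1(Y-N)+\E_L(Y)+\E_\phi(Y)\;.
\end{equation}
Since $(AX,X)=0$, we have $2(AX,w)-\lambda\|X-w\|^2\le\|AX\|^2/\lambda$. For $\eta=0$, Eq.~(\ref{var}) now gives Eq.~(\ref{finite}). The bound $CJ^2/|U|$ follows by choosing $\ell=\lceil J^2/(|U|\lambda)\rceil$.

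For the closed chain we write $P=LN-\sum_{y}\widetilde F_y+\sum_yZ_y$. The evolution preserves the norm. During the time $t$ the first sum changes in norm by at most $|t|\,\|\sum_yA\widetilde F_y\|\le C|t|\sqrt LJ^2/|U|$. The second sum changes by at most twice its standard deviation, i.e., by at most $C\sqrt L$. This proves Eq.~(\ref{msd}) and completes the proof of Theorem~\ref{th2}.

The Drude weight is the coefficient of $t^2$ on the left-hand side of Eq.~(\ref{msd}), in the limit $L\to\infty$ followed by $t\to\infty$. It is thus at most $CJ^4/U^2$, whereas for free and for hard-core bosons it is of the order $J^2$.

\subsection{Chain with dephasing}

Let now $\eta>0$. Two different Fock states with the same $N$ satisfy $\sum_x(n_x-n_x')^2\ge2$, with equality if they differ by a single hop. Therefore
\begin{equation}\label{off}
\E_\phi(O)\ge\eta\|O_{\rm off}\|^2\;,
\end{equation}
where $O_{\rm off}$ is the off-diagonal part of $O$, and equality holds if this part consists of single hops.

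We use the same trial operator with $\ell=\lfloor L/3\rfloor$. The off-diagonal part of $Y$ is $-(U\ell)^{-1}\sum_y[S,F_y]$, which consists of single hops. By Eq.~(\ref{local}), $\E_\phi(Y)\le C\eta J^2/(U^2\ell)$. The operator $AX$ is Hermitian and has purely imaginary matrix elements, so its diagonal vanishes. Hence $2(AX,w)-\E_\phi(X-w)\le\|AX\|^2/\eta$. Substituting Eqs.~(\ref{Y}) and (\ref{QX}) into Eq.~(\ref{var}) and letting $\lambda\to0$, we obtain
\begin{equation}\label{dephL}
\sigma^+\le C\left[\frac{J^2}{U^2L}\left(\eta+\frac{J^2}\eta\right)+\gamma e^{-cL}\right]\;,
\end{equation}
which gives the upper bound in Eq.~(\ref{deph}).

For the lower bound we apply Eq.~(\ref{cs}) to the operator $I$ of Eq.~(\ref{current}). We have $AI=-J(n_1-n_L)+UO$ with $O=-i[H_0,I]$. The operator $O$ is off-diagonal and its bond terms are mutually orthogonal, so $\|O\|^2\le CL$. By Eq.~(\ref{off}), $|(O,w)|^2\le CL\chi\sigma/\eta$. Furthermore,
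\[
\|I\|^2\le2\chi L\;,\quad \E(I)\le2\chi(\eta L+\gamma)\;,\quad (n_1-n_L,w)=\chi(1-2\sigma/\gamma)\;,
\]
where the last relation is Eq.~(\ref{sigma}). Collecting these estimates we find
\[
J^2(1-2\sigma/\gamma)^2\le C\sigma\left[(\lambda+\eta)L+\gamma+\frac{U^2L}\eta\right]\;.
\]
We let $\lambda\to0$ and then $L\to\infty$. Since $\sigma^+\to0$ by Eq.~(\ref{dephL}), this gives the lower bound in Eq.~(\ref{deph}) and completes the proof of Theorem~\ref{th3}.

For $J\le\eta\le|U|$ the two bounds match, and the conductivity is of the order $\eta J^2/U^2$. This should be compared with the value $J^2/2\eta$ which follows from Eq.~(\ref{free}) for free bosons. Thus dephasing assists the transport of strongly interacting bosons. A similar enhancement was observed numerically in spin chains \cite{Mendoza}, and hopping rates of this form appear in the perturbative treatment of the dephased Bose-Hubbard model \cite{Poletti}.

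\section{Conclusion}

We analyzed the two-terminal transport of strongly interacting bosons on the basis of the many-body master equation. The main result, obtained in Sec.~\ref{sec4}, is that the stationary conductance vanishes for large $U$ and $L$ at every density. The strong-interaction limit of the chain is therefore an insulator rather than a ballistic conductor of hard-core bosons. In Sec.~\ref{sec5} we supplemented this result by explicit bounds for finite observation times, for the closed chain, and for the chain with dephasing.

These results are compatible with diffusion in very long chains at a fixed $U$, where the walls have a finite lifetime. To prove that such diffusion takes place, and to find what happens at a finite bias, remain open problems.

\end{document}
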